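# Optical Hybrid Teleportation with Exponentially Small Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gain-tuned continuous-variable teleportation transfers a photonic qubit deterministically, but erases it with probability $1/(1+\bar n)$, where $\bar n$ is the mean photon number of an entangled beam. We show that the same homodyne detectors allow an error that is exponentially small in $\bar n$. Pre-shared squeezed pairs of arbitrarily weak squeezing teleport any state of up to $m$ photons with infidelity $\epsilon$, using $\bar n=O(m+\log(1/\epsilon))$. The sender needs only passive optics and homodyne detection, the receiver is unrestricted, and the communication is two-way. For a qubit, a non-Gaussian resource with a polylogarithmic number of photons removes the last two requirements. Finally, we prove that every single-mode teleporter built from $N$ homodyne Bell measurements has infidelity at least $\frac1{34}(1+\bar n/N)^{-N}$. A Gaussian feedback loop attains this bound up to the constant.

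## 1 Introduction

Optical teleportation can be based on photon counting or on homodyne detection. The hybrid scheme reviewed by Takeda and Furusawa [1], and demonstrated in Ref. [2], sends a single-photon qubit through the homodyne teleporter of Braunstein and Kimble [3]. At squeezing parameter $r$ and classical gain $\tanh r$, this teleporter is a pure loss channel [4]. The qubit therefore evolves as

$$
|\psi\rangle\langle\psi|\longrightarrow \eta\,|\psi\rangle\langle\psi|+(1-\eta)\,|0,0\rangle\langle0,0|,
\qquad 1-\eta=\frac1{\cosh^2 r}=\frac1{1+\bar n},
\tag{1}
$$

with $\bar n=\sinh^2r$. The scheme is deterministic, but each further digit of accuracy costs ten times more photons.

To our knowledge, all published teleporters for unencoded light that use a linear-optical sender and a pre-shared resource also have polynomial cost. With photon counting and $n$ ancillary photons, the error is $1/(n+1)$ in the scheme of Knill, Laflamme and Milburn [5] and $O(n^{-2})$ in that of Franson *et al.* [6]. The many-pair scheme of Andersen and Ralph [7] is polynomial as well. The resource for a single homodyne Bell measurement has been optimized in Refs. [8,9]. Spreading the energy over many modes is known to increase the communication rate [10] and to reduce the energy needed for computation [11]. Exponentially small errors are known when the input is already encoded [12,13]. Perfect qubit teleportation is possible when both parties can perform arbitrary operations [14].

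Here we obtain exponentially small error for an unencoded input and a sender who has only passive optics and homodyne detectors. Section 2 fixes the figures of merit. Section 3 starts from a Gaussian feedback loop, a discrete counterpart of time-continuous teleportation [15], and then proves our main result for pre-shared squeezed light. Section 4 gives a one-way version with linear optics at both ends, and proves the lower bound.

## 2 Resources and errors

Table 1 compares the schemes. All devices are ideal. The cost $\bar n$ is the mean photon number of the entangled light that the sender, Alice, uses for each input mode. Local oscillators are not counted, as in Eq. (1). The receiver is called Bob.

**Table 1.** Error for a single-photon qubit. Here $N$ is the number of rounds and $\kappa>0$ is a constant.

| Scheme | Alice's detectors | Resource | Bob's operations | Messages | Error |
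|---|---|---|---|---|---|
| Refs. [1,2] | homodyne | squeezed, pre-shared | displacement | one-way | $1/(1+\bar n)$ |
| Refs. [5,6] | counting | non-Gaussian, pre-shared | passive | one-way | $O(\bar n^{-1})$, $O(\bar n^{-2})$ |
| Theorem 1 | homodyne | squeezed, sent during the protocol | Gaussian | one-way | $(1+\bar n/N)^{-N}$ |
| Theorem 2 | homodyne | squeezed, pre-shared | arbitrary | two-way | $O(2^{-3\bar n/32})$ |
| Theorem 3 | homodyne | non-Gaussian, pre-shared | passive | one-way | $e^{-\Omega(\bar n^\kappa)}$ |

### 2.1 Fidelity

Let $F$ be the squared Uhlmann fidelity. The quantity $\Delta=\sqrt{1-F}$ is a metric and does not increase under channels [16]. We write $\epsilon_m$ for the largest infidelity $1-F$ of a teleporter over pure states of the input mode and a reference system, with at most $m$ photons in the input.

The pure loss channel $\mathcal L_\eta$ of transmissivity $\eta$ has a Kraus operator $\eta^{\hat n/2}$. It therefore satisfies

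$$
\epsilon_m\le1-\eta^m\le m(1-\eta).
\tag{2}
$$

Applied to both rails of a qubit $\alpha_0|0,1\rangle+\alpha_1|1,0\rangle$, it gives the map in Eq. (1).

### 2.2 Bell measurement

A Bell measurement on modes $t$ and $c$ uses a balanced beam splitter and two homodyne detectors. It measures the normal operator $\hat\beta=\hat t-\hat c^\dagger$. The outcome $\beta\in\mathbb C$, with measure $d^2\beta/\pi$, corresponds to the bra $\sum_n\langle n|_c\langle n|_t\hat D_t(-\beta)$, where $\hat D$ is the displacement operator.

If mode $c$ is in the coherent state $|\bar z\rangle$, the measurement acts on $t$ as

$$
\langle z|\hat D(-\beta)=e^{-i\,\mathrm{Im}(\beta\bar z)}\,\langle z+\beta| .
\tag{3}
$$

## 3 Teleportation in many rounds

### 3.1 Basic concept

In Eq. (1), Bob's beam comes from a parametric amplifier seeded with vacuum. We instead teleport the input in $N$ pieces and seed the amplifier with what has already arrived. Put

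$$
G=\cosh^2r,\qquad g=\tanh r,\qquad \eta=1-G^{-N},\qquad \theta_j=g\,G^{-(N-j)/2}/\sqrt\eta .
$$

Then $\sum_j\theta_j^2=1$. With beam splitters and vacuum, Alice divides the input mode $a$ into modes $t_1,\dots,t_N$ such that $\sum_j\theta_j\hat t_j=\hat a$. Bob's mode $b_1$ starts in vacuum. Round $j$ has three steps.

1. Bob amplifies $b_j$ with gain $G$, using a vacuum mode $v_j$. He keeps $\sqrt G\,\hat b_j+\sqrt{G-1}\,\hat v_j^\dagger$ and sends Alice the idler $\hat c_j=\sqrt G\,\hat v_j+\sqrt{G-1}\,\hat b_j^\dagger$.
2. Alice performs a Bell measurement on $t_j$ and $c_j$, and announces $\beta_j$.
3. Bob displaces his mode by $g\beta_j$ and calls the result $b_{j+1}$.

**Theorem 1.** *The loop implements $\mathcal L_\eta$ exactly, with*

$$
1-\eta=\cosh^{-2N}r=(1+\bar n/N)^{-N},\qquad \bar n=N\sinh^2r .
\tag{4}
$$

*If the input has mean photon number $n_{\rm in}$, the idlers carry at most $\bar n+n_{\rm in}$ photons in total on average.*

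*Proof.* Adding $g(\hat t_j-\hat c_j^\dagger)$ to Bob's amplified mode cancels $\hat v_j^\dagger$ and leaves

$$
\hat b_{j+1}=G^{-1/2}\,\hat b_j+g\,\hat t_j .
\tag{5}
$$

One round is thus a beam splitter between $t_j$ and $b_j$, with its other output discarded. Iteration gives $\hat b_{N+1}=\sqrt\eta\,\hat a+\sqrt{1-\eta}\,\hat b_1$.

The mode $b_j$ is a combination of vacuum modes and $a$. The coefficient of $\hat a$ is $\eta^{-1/2}G^{-(N+1-j)/2}(1-G^{1-j})$, whose square is at most $G^{-(N+1-j)}$. Hence

$$
\langle\hat c_j^\dagger\hat c_j\rangle=(G-1)\big(1+\langle\hat b_j^\dagger\hat b_j\rangle\big)\le(G-1)\big(1+G^{-(N+1-j)}n_{\rm in}\big),
$$

and summing over $j$ proves the photon count. ∎

For $N=1$ this is Eq. (1). At $r=1.01$, the value quoted in Ref. [1], eight rounds lower the erasure probability from $0.41$ to $8.6\times10^{-4}$. A single round would need about 37 dB of squeezing to do the same.

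The idea of this loop is not new. Its limit of many weak rounds is essentially the time-continuous teleportation of Hofer *et al.* [15], and related pulsed and continuous schemes appear in Refs. [17,18]. Removing the part of a signal that is already known, to keep the energy low, is the principle of the Schalkwijk–Kailath code [19], which has also been applied to private bosonic communication [20]. We use the loop as a starting point, and show in Sec. 4.2 that Eq. (4) is optimal up to a constant.

### 3.2 Teleportation with pre-shared squeezed light

#### 3.2.1 Proposal and difficulties

The loop is not teleportation in the strict sense, because Bob emits each idler after Alice's previous measurement. We would like all entanglement to be distributed before the input arrives.

There are two obstacles. If Bob emits the idlers in advance, without feedback, their energy grows like $G^N$. If he instead starts from many weakly squeezed pairs, Gaussian local operations cannot concentrate their squeezing [21].

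We overcome both by letting Bob perform non-Gaussian operations on his own halves. In this way he prepares each idler in Alice's laboratory at the moment it is needed.

**Theorem 2.** *Let $N,m\ge1$. Suppose that Alice and Bob share $M$ two-mode squeezed vacua with $0<\sinh^2r\le8$, and that*

$$
\bar n=M\sinh^2r\ \ge\ \tfrac{32}{3}N+24m+8 .
\tag{6}
$$

*There is a deterministic protocol with two-way classical communication, in which Alice uses only passive optics and homodyne detection, with the following property. For every input with at most $m$ photons, possibly entangled with a reference, the output is within $\Delta\le2\cdot2^{-N/2}$ of the output of $\mathcal L_\eta$ with $\eta=1-2^{-N}$. In particular,*

$$
\epsilon_m\le(\sqrt m+2)^2\,2^{-N}.
\tag{7}
$$

The allowed range covers every nonzero squeezing level up to 15.3 dB. For example, $\bar n=288$ gives $\epsilon_1<10^{-6}$, whereas the teleporter of Eq. (1) needs about $10^6$ photons. Using the protocol on both rails of a qubit gives infidelity at most $25\cdot2^{-N}$, by the triangle inequality.

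#### 3.2.2 Remote preparation from a reservoir

Let $W$ be the isometry that maps a state $|\phi\rangle$ of one mode to the function $z\mapsto\langle z|\phi\rangle$ in $L^2(\mathbb C,d^2z/\pi)$. After Bob applies $W$, the joint state is a function of $z$ with values in the Hilbert space of the other systems. We call such a variable a *register*.

A register is a quantum system whose value Bob does not know. He can multiply the state by a phase depending on it. He can also make an invertible change of variable, including the square root of the Jacobian. Both operations are unitary.

Let $\mathbf e=(1,0,\dots,0)$. A *reservoir* of radius $R$ is the state $h\mapsto|Rh\mathbf e\rangle$. Here $h\in U(M)$ is a register of Bob with normalized Haar measure, and $|Rh\mathbf e\rangle$ is a coherent state of Alice's $M$ modes.

Bob can turn the squeezed pairs into a reservoir. Put $n_0=\sinh^2r$. Applying $W$ to his half of one pair gives a function proportional to $e^{-|w|^2/2n_0}|w\rangle$, where $w=\bar z\tanh r$. He does this for all pairs and measures only the length $R$ of the vector $w\in\mathbb C^M$. The direction of $w$ remains in uniform superposition. Pulling back functions on the sphere along $h\mapsto h\mathbf e$ is an isometry, so he obtains a reservoir of radius $R$.

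The variable $R^2$ is a sum of $M$ independent exponential variables of mean $n_0$. Since $\log_2(1+x)\ge x$ on $[0,1]$,

$$
\mathbb E\,e^{-R^2/8}=(1+n_0/8)^{-M}\le2^{-\bar n/8}.
\tag{8}
$$

The next lemma is a coherent form of remote state preparation with a group of corrections [22].

**Lemma.** *Let $x$ denote further registers of Bob, and let the joint state be*

$$
(x,h)\mapsto|\Phi(x)\rangle\otimes|R(x)h\mathbf e\rangle .
$$

*Let $v(x)\in\mathbb C^M$ be measurable with $|v(x)|=R(x)$. With one message from Bob and one passive transformation by Alice, the state can be changed exactly into $x\mapsto|\Phi(x)\rangle\otimes|v(x)\rangle$. The message is independent of the state.*

*Proof.* Choose $k(x)\in U(M)$ measurably with $R(x)k(x)\mathbf e=v(x)$. Bob changes variable from $h$ to $u=h\,k(x)^{-1}$, which is unitary by invariance of the Haar measure. The state becomes $|\Phi(x)\rangle\otimes|u\,v(x)\rangle$. He measures and announces $u$, and Alice applies the interferometer $u^{-1}$. The resulting state does not depend on $u$, and $u$ is Haar distributed. ∎

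#### 3.2.3 Procedure

Alice divides the input as in Sec. 3.1, with $G=2$. Bob prepares a reservoir of radius $R_1=R$, and creates a register $z_1$ by applying $W$ to a vacuum mode. Condition (6) implies $M\ge N+1$.

At the start of round $j$, the reservoir has $M-j+1$ modes and radius $R_j$. The round has three steps.

1. Define $s_j=\bar z_j$ if $|z_j|\le R_j$, and $s_j=0$ otherwise. Put $R_{j+1}^2=R_j^2-|s_j|^2$. Bob adds a register $h'\in U(M-j)$ in the constant state and applies the lemma with $v=(s_j,R_{j+1}h'\mathbf e)$. Alice's first mode $c_j$ now holds $|s_j\rangle$, and her other modes again form a reservoir.
2. Alice performs a Bell measurement on $t_j$ and $c_j$, and announces $\beta_j$.
3. Bob multiplies the state by $e^{i\,\mathrm{Im}(\beta_j\bar z_j)}$ and changes variable to $z_{j+1}=\sqrt2\,z_j+\beta_j/\sqrt2$.

Step 3 is invertible once $\beta_j$ is known. All earlier $z_k$, $s_k$ and $R_k$ are therefore functions of the current register and the classical record. Bob keeps no separate copy of them.

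After round $N$, the remaining reservoir still depends on the register and must be erased. Bob applies the lemma with $v=R_{N+1}\mathbf e$, and Alice measures and announces $\hat p$ of her first remaining mode. Since $R_{N+1}$ is real,

$$
\langle p|R_{N+1}\rangle=\pi^{-1/4}e^{-p^2/2}\,e^{-i\sqrt2R_{N+1}p}.
$$

The outcome carries no information, and Bob removes the phase. He then applies a channel that inverts $W$ on its range, and outputs the resulting mode.

#### 3.2.4 Proof of Theorem 2

We describe $R$ and the outcomes $\beta_j$ as additional registers, so that the final state before decoding is a unit vector. The outcomes $u$ and $p$ factor out and are omitted.

*Unlimited reservoir.* First consider an ideal protocol in which $c_j$ is always supplied in the state $|\bar z_j\rangle$. Put $y_j=z_j+\beta_j$ and $f_j=\beta_j/\sqrt2$. By Eq. (3), round $j$ contracts mode $t_j$ with $\langle y_j|$, and step 3 cancels the phase. Moreover,

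$$
z_{j+1}=\frac{z_j+y_j}{\sqrt2},\qquad f_j=\frac{y_j-z_j}{\sqrt2}.
\tag{9}
$$

The change from $(z_j,\beta_j)$ to $(z_{j+1},f_j)$ has unit Jacobian. Let $|\Theta\rangle$ be the initial state of the modes $t_j$ and the reference. The final state is then

$$
(z_{N+1},f_1,\dots,f_N)\longmapsto\langle z_1|0\rangle\,\langle y_1,\dots,y_N|\Theta\rangle .
\tag{10}
$$

Equation (9) is the action of the beam splitter (5) on coherent amplitudes. So Eq. (10) is the result of applying $W$ to every output of that chain of beam splitters. Discarding the record and inverting $W$ gives exactly $\mathcal L_\eta$ with $\eta=1-2^{-N}$.

*Finite reservoir.* Let $S=\sum_{j=1}^N|z_j|^2$. The actual and ideal final states are the same function on the set $\{S\le R^2\}$. Both have unit norm, so they give the same weight $P$ to its complement. Their overlap has modulus at least $1-2P$, and hence $\Delta\le2\sqrt P$. It remains to show that $P\le2^{-N}$.

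*Probability of exhausting the reservoir.* We evaluate $P$ in the ideal state, where $R$ is independent of $X=(z_1,y_1,\dots,y_N)$. Let $\rho$ be the reduced input state and put $\zeta=\sum_j\theta_jy_j$. By Eq. (10), the density of $X$ relative to independent standard complex Gaussians is

$$
e^{|\zeta|^2}\langle\zeta|\rho|\zeta\rangle\le\sum_{k=0}^m\frac{|\zeta|^{2k}}{k!}\le8^m e^{|\zeta|^2/8}.
\tag{11}
$$

The first inequality holds because $\rho$ is bounded by the projector onto at most $m$ photons.

Write $S=X^\dagger KX$ with $K\ge0$. For standard Gaussian $X$, Eq. (9) gives $z_1,\dots,z_N$ the covariance matrix $2^{-|j-k|/2}$. This matrix has the same nonzero eigenvalues as $K$. Its trace and row sums give

$$
\mathrm{tr}\,K=N,\qquad\|K\|\le\frac{1+2^{-1/2}}{1-2^{-1/2}}<6 .
$$

Let $\vartheta=(0,\theta_1,\dots,\theta_N)$, a unit vector. Gaussian integration with Eq. (11), followed by the matrix determinant lemma and $I-K/8\ge I/4$, gives

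$$
\mathbb E\,e^{S/8}\le\frac{8^m}{\det(I-K/8-\vartheta\vartheta^T/8)}\le\frac{2\cdot8^m}{\det(I-K/8)} .
$$

By convexity, $-\ln(1-x/8)\le(x/6)\ln4$ for $0\le x\le6$. Thus $1/\det(I-K/8)\le2^{N/3}$. Markov's inequality, Eq. (8) and condition (6) now yield

$$
P\le\mathbb E\,e^{S/8}\;\mathbb E\,e^{-R^2/8}\le2^{\,3m+1+N/3-\bar n/8}\le2^{-N}.
$$

Equation (7) follows from Eq. (2) and the triangle inequality. ∎

## 4 Towards one-way and optimal teleporters

### 4.1 One-way teleportation with linear optics

Theorem 2 requires a powerful receiver who also sends messages. For a qubit, his whole task can be built into the resource state and carried out by Alice's homodyne detectors.

**Theorem 3.** *For every $0<\epsilon\le1/2$ there is a pre-shared state, with total mean photon number polynomial in $L=\log_2(1/\epsilon)$, that teleports any dual-rail qubit deterministically with infidelity at most $\epsilon$. Alice uses only passive optics and adaptive homodyne detection. She sends two bits, and Bob applies a Pauli correction to one dual-rail photon.*

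*Proof.* Start from the chain (5) for each rail, with $G=2$ and $N=\lceil L\rceil+2$. Its error is $\Delta\le\sqrt\epsilon/2$, and each rail contains at most one photon throughout. We make each approximation below accurate to $\Delta\le\sqrt\epsilon/(CN)$ per round, for a sufficiently large constant $C$. The errors add by the triangle inequality.

*(a) Finite dimension.* Give each round its own two-mode reservoir of fixed radius $R$. Bob applies $W$ to $b_j$, the parties perform one round of Sec. 3.2.3, and they erase the second mode. Bob then inverts $W$, and resets the mode if it contains more than one photon.

By the argument of Sec. 3.2.4, this reproduces Eq. (5) up to $\Delta\le2\sqrt P$. Since $b_j$ holds at most one photon,

$$
P=\Pr(|z|>R)\le\int_{R^2}^\infty(1+s)e^{-s}\,ds=(2+R^2)e^{-R^2}.
$$

Thus $R^2=O(L)$ suffices. The photon number of the reservoir is Poissonian, so we may also truncate it at $O(L)$. Bob's share then has dimension $d=O(L^2)$, and his memory between rounds is a qubit.

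*(b) Finitely many messages.* Bob's measurement of $u$ now has Kraus operators $J_u$ on a space of dimension $2d$. Let $\mathcal C_u$ be the contribution of outcome $u$ to the channel of the round, which maps two qubits to one.

The pair $(J_u^\dagger J_u,\mathcal C_u)$ lies in a real vector space of dimension $O(d^2)$. By Carathéodory's theorem, its Haar average is a convex combination of $O(d^2)$ of its values, with weights $q_i$. The operators $\sqrt{q_i}J_{u_i}$ therefore form a measurement that gives the same channel for the round. Each has rank at most $2d$, so Bob's remaining operation also acts on at most $2d$ dimensions.

*(c) Circuits.* Bob now performs $O(L)$ operations on spaces of dimension $\mathrm{poly}(L)$, chosen according to the record. A final CNOT gate merges his two rails into one qubit. Stinespring dilation, decomposition into two-level unitaries and the Solovay–Kitaev theorem [23] realize each operation to the required accuracy. This takes $\mathrm{poly}(L)$ Hadamard, $T$ and CNOT gates, together with $Z$ measurements.

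Any such adaptively chosen circuit can be run on a fixed cluster state of polynomial size with its input qubits attached [24]. One needs only single-qubit measurements of $Z$ and of the bases $|0\rangle\pm e^{ik\pi/4}|1\rangle$. The result appears on a designated qubit, up to a known Pauli operator.

We attach Bob's shares of the reservoirs as the inputs. We realize the designated qubit as Bob's dual-rail photon, and give every other qubit to Alice.

*(d) Homodyne readout.* In advance, apply a CNOT gate from each of Alice's qubits to an ancilla in the state $(|0\rangle+e^{i\pi/4}|1\rangle)/\sqrt2$. Measuring the ancilla in $X$ applies a known power of $Z$ to the qubit. Measuring it in $Z$ applies $T$ or $T^\dagger$, and reveals which. Pauli measurements therefore suffice for all the bases in (c).

Finally, encode every one of these qubits in an optical mode as

$$
|k\rangle\longmapsto\int d\sigma\,d\tau\,\varphi(\sigma,\tau)\,e^{-i\sigma\hat p}e^{i\tau\hat x}\sum_{s\in\mathbb Z}\big|x=(2s+k)\sqrt\pi\big\rangle,\qquad k=0,1 .
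$$

Here $\varphi$ is a fixed smooth function supported in $|\sigma|,|\tau|<\sqrt\pi/4$. These are Gottesman–Kitaev–Preskill states [12] with bounded shifts, as considered in Ref. [25]. The two wave functions are Schwartz functions with disjoint supports, and they have equal norms by Parseval's identity. After normalization the encoding is thus an isometry with $O(1)$ energy.

On the ideal code, $Z$, $X$ and $Y$ are $e^{i\sqrt\pi\hat x}$, $e^{-i\sqrt\pi\hat p}$ and $e^{i\sqrt\pi(\hat x-\hat p)}$. The shifts change each of $x$, $p$ and $x-p$ by less than $\sqrt\pi/2$. Alice measures the relevant quadrature, rounds to a multiple of $\sqrt\pi$ and keeps the parity. This performs the Pauli measurement exactly.

The reservoirs contain $O(L^2)$ photons and the encoded qubits contain $\mathrm{poly}(L)$. Only the final Pauli correction is left to Bob. ∎

### 4.2 Limit on the error

We now show that the exponential dependence cannot be improved for teleporters built from Bell measurements.

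Let $E$ comprise everything except the input mode $a$, including Bob's laboratory. Its initial state is independent of the input. An *$N$-round Bell teleporter* repeats the following steps $N$ times.

1. An arbitrary operation, possibly with measurements, acts on $E$ and releases a mode $c_j$.
2. Alice taps part of $a$ with a beam splitter whose other input is vacuum. She performs a Bell measurement on the tapped mode and $c_j$.

All choices may depend on all earlier outcomes. At the end, the rest of $a$ is discarded and an arbitrary operation on $E$ produces the output.

The cost $\bar n$ is the expected total photon number of the modes $c_j$ for vacuum input. If Alice obtains these modes from a pre-shared state by passive optics and measurements, the cost is at most the mean photon number of her share. The class contains the teleporters of Eq. (1), Theorem 1 and Theorem 2.

**Theorem 4.** *For any $N$-round Bell teleporter, the fidelity $F$ for the input–reference state $(|0\rangle|0\rangle+|1\rangle|1\rangle)/\sqrt2$ satisfies*

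$$
1-F\ \ge\ \frac1{34}\Big(1+\frac{\bar n}N\Big)^{-N}\ \ge\ \frac{e^{-\bar n}}{34}.
\tag{12}
$$

*Proof.* Enlarge $E$ so that its initial state is pure and each outcome has one Kraus operator. For a given record, the vacuum and one-photon inputs evolve into

$$
\lambda\,|0\rangle_a\Psi\qquad\text{and}\qquad\lambda\big(\gamma\,|1\rangle_a\Psi+|0\rangle_a\Lambda\big),
$$

where $\Psi$ and $\Lambda$ are vectors of $E$ and $\|\Psi\|=1$. Expectations refer to the distribution of records for vacuum input, so records with $\lambda=0$ are omitted. Define

$$
\mu=\langle\Psi|\Lambda\rangle,\qquad\Lambda_\perp=\Lambda-\mu\Psi,\qquad Q=\|\Lambda_\perp\|^2 .
$$

Roughly, $\mu$ measures what has leaked into the record and $Q$ measures what has been transferred. Both start at zero. Primes will denote values after one step.

*Growth per round.* In step 1, completeness of the Kraus operators gives $\mathbb E\mu'=\mu$ and $\mathbb E\|\Lambda'\|^2\le\|\Lambda\|^2$. So $|\mu|^2$ does not decrease on average, and $Q$ does not increase on average.

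In step 2, let $\theta$ be the amplitude with which the input photon enters the tap. The measurement acts on the vectors $|0\rangle_t\Psi$ and $\theta|1\rangle_t\Psi+|0\rangle_t\Lambda$. Hence $\mathbb E\mu'=\mu$ and $\mathbb E\|\Lambda'\|^2\le|\theta|^2+\|\Lambda\|^2$.

Put $n=\|\hat c\Psi\|^2$ and $\delta^2=\mathbb E|\mu'-\mu|^2$. Since $\hat\beta^\dagger|0\rangle_t\Psi=|1\rangle_t\Psi-|0\rangle_t\hat c\Psi$, we have

$$
\mathbb E|\beta|^2=1+n,\qquad\mathbb E\big[\beta(\mu'-\mu)\big]=\theta-\langle\hat c\Psi|\Lambda_\perp\rangle .
$$

The Cauchy–Schwarz inequality gives $|\theta|\le\sqrt{nQ}+\sqrt{1+n}\,\delta$. Therefore, for any $H>0$,

$$
\mathbb EQ'\le Q+|\theta|^2-\delta^2\le\big(\sqrt{(1+n)Q}+\sqrt n\,\delta\big)^2\le\big[(1+n)H+n\big]\Big(\frac QH+\delta^2\Big).
$$

Start from any $H_0>0$ and update $H$ by $1+H'=(1+n)(1+H)$ at each Bell measurement. Because $\mathbb E|\mu'|^2=|\mu|^2+\delta^2$, the quantity $Q/H-|\mu|^2$ is a supermartingale that starts at zero. At the end of the protocol,

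$$
\mathbb E[Q/H]\le\mathbb E|\mu|^2,\qquad1+H=(1+H_0)\prod_{j=1}^N(1+n_j).
\tag{13}
$$

*Relation to the fidelity.* Let $V$ be the final isometry from $E$ to the output mode and a remainder. Put $A=\langle0|V\Psi$ and $B=\langle1|V\Lambda$, and define

$$
\xi_0=\|V\Psi-|0\rangle A\|,\qquad\xi_1=\|V\Lambda-|1\rangle B\|,\qquad\xi_2=\|A-B\|,
$$

$$
\xi^2=\tfrac12\xi_0^2+\tfrac12\xi_1^2+\tfrac14\xi_2^2 .
$$

Let $\Omega_0$ and $\Omega_1$ be the complete final states for the two inputs, including the record. With $\mathbf A=\langle0|\Omega_0$ and $\mathbf B=\langle1|\Omega_1$, we have $F=\frac14\|\mathbf A+\mathbf B\|^2$. The parallelogram law gives

$$
1-F=\tfrac12\|\Omega_0-|0\rangle\mathbf A\|^2+\tfrac12\|\Omega_1-|1\rangle\mathbf B\|^2+\tfrac14\|\mathbf A-\mathbf B\|^2\ \ge\ \mathbb E\,\xi^2 .
$$

The inequality comes from keeping only the components with $\lambda\ne0$ and with $a$ empty.

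For each record we have $\xi_0\le1$ and $1-\xi_0-\xi_2\le\|B\|\le1+\xi_2$. It follows that

$$
|\mu|\le\xi_1+\xi_0\|B\|\le\xi_0+\xi_1+\xi_2\le\sqrt8\,\xi,
$$

$$
\sqrt Q\ge\|B\|-|\mu|\ge1-2\xi_0-\xi_1-2\xi_2\ge1-\sqrt{26}\,\xi .
$$

The second line implies $1\le(1+H)(Q/H+26\xi^2)$. Dividing by $1+H$ and using Eq. (13), we obtain

$$
\mathbb E\,\frac1{1+H}\le\mathbb E|\mu|^2+26\,\mathbb E\,\xi^2\le34\,(1-F).
$$

Now let $H_0\to0$. We have $\prod_j(1+n_j)\le(1+\sum_jn_j/N)^N$ and $\mathbb E\sum_jn_j=\bar n$. Jensen's inequality for the convex function $x\mapsto(1+x/N)^{-N}$ gives Eq. (12). ∎

By Eqs. (2) and (4), the Gaussian loop meets this bound within a factor of 34 for every $N$ and $\bar n$. At fixed $m$, the photon cost in Theorem 2 is optimal within this class up to a constant factor.

The case $N=1$ shows that no resource state and no receiver can improve the $1/\bar n$ scaling of a single Bell measurement. The same holds if the $\theta_j$ are fixed and the $c_j$ are fixed modes of a pre-shared state. In that case the $N$ measurements amount to one Bell measurement of $a$ with $\sum_j\theta_jc_j$, together with heterodyne detection of the orthogonal resource modes. Adaptivity is thus necessary for the exponential gain.

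## 5 Conclusion

The error $1/(1+\bar n)$ of hybrid teleportation comes from performing the Bell measurement all at once. With adaptive rounds, the same detectors and pre-shared pairs of arbitrarily weak squeezing give an error $e^{-\Theta(\bar n)}$. For qubits, the error still falls faster than any power of $\bar n$ when both parties are limited to linear optics and the communication is one-way.

These results have limits. We have assumed lossless storage and detection and ideal feed-forward, and the resource of Theorem 3 is far beyond present experiments. Theorem 4 concerns teleporters of a whole mode. It does not cover protocols that work only on the dual-rail subspace, or senders who mix resource light into the stored input. The best exponent for pre-shared squeezed light lies between $(3\ln2)/32$ and $1$ within the class of Sec. 4.2, and remains to be determined.
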